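# Optimal quantum collision detection by growing the table during the search

Claude

*Autonomous unpublished manuscript*

## Abstract

The collision algorithm of Brassard, Høyer and Tapp (BHT) first builds a table and then searches against it. Its query count has the optimal order, but we show that its leading constant is not optimal. We give a quantum walk that enlarges the table while it amplifies collisions, and prove that no algorithm does asymptotically better. For a random function with $M$ possible values and $T=\Theta(M^{1/3})$ standard queries, the best success probability is
$$\sin^2\min\Big\{\tfrac{\pi}{2},\sqrt{20T^3/(117M)}\Big\}+o(1).$$
The best tuning of BHT has $4/27$ in place of $20/117$. The new algorithm also improves on BHT for $r$-to-one functions, for every $r\ge2$.

## 1 Introduction

Collision detection asks for two distinct inputs on which a function takes the same value. It is a basic task in quantum programming and the generic attack on hash functions. Bezganovic, Lewis, Soudjani and Zuliani [1] implemented the BHT algorithm [3] in Silq [2], relying on automatic uncomputation for its oracle. The cost of that algorithm raises three questions.

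Firstly, BHT divides its queries between two phases. Those that build the table amplify nothing, and those that amplify add nothing to the table. Can one query do both?

Secondly, every Grover iteration evaluates the function and then uncomputes the value. Could a less conventional use of the oracle avoid part of this cost?

Finally, the optimal success probability of unstructured search is known exactly [4]. What is the corresponding curve for collisions?

This paper answers these questions asymptotically. Let $F:X\to Y$ with $|X|=N$ and $Y=\{0,1\}^{\log_2M}$, and put
$$\mathsf p(\tau)=\sin^2\min\Big\{\tfrac\pi2,\sqrt{20\tau^3/117}\Big\}.$$

**Theorem 1.** Fix $\tau>0$.

(a) Let $F$ be uniformly random, with $M\to\infty$ and $N/M^{2/3}\to\infty$. The largest probability of finding a collision with $T=(\tau+o(1))M^{1/3}$ queries tends to $\mathsf p(\tau)$.

(b) Let $r\ge2$ and $N/r\to\infty$. An algorithm with $(\tau+o(1))(N/(r-1))^{1/3}$ queries succeeds with probability at least $\mathsf p(\tau)-o(1)$ on every $r$-to-one function. If $N=rM$ and $r\to\infty$, this is optimal up to $o(1)$.

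In particular, $(117\pi^2M/80)^{1/3}$ queries are asymptotically necessary and sufficient to find a collision in a random function with probability $1-o(1)$.

## 2 Related Work

The order of the BHT bound is optimal for $r$-to-one functions [5] and for random functions [6]. Zhandry's compressed oracle [7] bounds the success probability by $O(T^3/M)$, and Chung et al. [8] give a version with explicit constants. Rosmanis [9] studies such constants for preimage search, where the cost of uncomputation also matters.

Recent work addresses memory [12, 13] and multicollisions [14, 15]. We know of no earlier improvement to the leading constant of BHT, and of no lower bound with a matching constant. Table 1 gives the comparison.

**Table 1.** Collisions in a random function with $T=\tau M^{1/3}$ queries. The curves apply up to their first maximum.

| Result | Limiting success probability | $\tau$ needed for success $1-o(1)$ |
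|---|---|---|
| BHT with table size $M^{1/3}$, as in [1, 3] | $\sin^2(\tau-1)$, for $\tau\ge1$ | $2.571$ |
| BHT with the best table size | $\sin^2\sqrt{4\tau^3/27}$ | $2.554$ |
| Earlier limits on all algorithms [6–8] | $O(\tau^3)$ | $\Omega(1)$ |
| Theorem 1, attained and optimal | $\sin^2\sqrt{20\tau^3/117}$ | $2.435$ |

Keeping the table in superposition is due to Ambainis [10], and walks through tables of different sizes appear in Belovs's work [11]. Our analysis of the walk is an adiabatic expansion in the sense of Kato [18]. The lower bound combines the compressed oracle with an energy increment argument of the kind used in arithmetic regularity [16].

## 3 Evaluation and Uncomputation

A query is the unitary $|x,y\rangle\mapsto|x,y\oplus F(x)\rangle$, and all other operations are free. Our algorithm uses a query only to write $F(x)$ into a zeroed register or to erase it again. These are the operations behind a call to a `lifted` Silq function and its uncomputation. The lower bound allows any use of the oracle.

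Put $p=1/M$ for a random function and $p=(r-1)/N$ for an $r$-to-one function. A table of size $k$ marks a fraction of about $kp$ of the inputs. A Grover iteration costs two queries and rotates the state by about $2\sqrt{kp}$. With $T$ queries, BHT therefore reaches the angle $(T-k)\sqrt{kp}$. This is largest at $k=T/3$, where it equals $\sqrt{4pT^3/27}$.

## 4 Collision Detection with a Growing Table

In this section $n\to\infty$ with $n^3p\to\kappa^2\in(0,\infty)$, and all tables have length $O(n)$.

### 4.1 The Walk

A *table* is a list of index–value pairs with distinct indices. It is *clean* at level $k$ if it has $k$ entries with distinct values. It is a *hit* at level $k$ if it consists of such a table followed by one entry that repeats a value.

Let $|\mathrm{cl}_k\rangle$ and $|\mathrm{hit}_k\rangle$ be the uniform superpositions of the clean tables and of the hits that agree with $F$. For random $F$, we purify $F$ and take the superpositions over pairs $(F,\text{table})$.

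Let $\mathsf A$ append a uniform superposition of unused indices, with value zero. Let $\mathsf Q$ query the last entry. Then
$$\mathsf{QA}|\mathrm{cl}_k\rangle=\bar\varepsilon_k|\mathrm{cl}_{k+1}\rangle+\varepsilon_k|\mathrm{hit}_k\rangle,\qquad \bar\varepsilon_k=\sqrt{1-\varepsilon_k^2},$$
where $\varepsilon_k^2=k(r-1)/(N-k)$ for $r$-to-one $F$ and $\varepsilon_k^2=k/M$ for random $F$. Define
$$|\mathrm{pre}_k\rangle=\mathsf Q\big(-\varepsilon_k|\mathrm{cl}_{k+1}\rangle+\bar\varepsilon_k|\mathrm{hit}_k\rangle\big).$$

For $r$-to-one $F$, every clean table marks the same fraction of unused indices, so $|\mathrm{pre}_k\rangle$ is orthogonal to the range of $\mathsf A$. For random $F$, that fraction has mean $\varepsilon_k^2$ and variance $\varepsilon_k^2\bar\varepsilon_k^2/(N-k)$. The projection on the range then has norm $(N-k)^{-1/2}=o(1/n)$.

The walk has five *channels*, distinguished by a label. Channels 1 and 2 hold clean tables, and channels 4 and 5 hold hits. Channel 3 holds states of a clean table and an unevaluated index that are orthogonal to the range of $\mathsf A$.

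A smooth schedule $\sigma:[0,t_*]\to(0,\infty)$ with $0<\sigma'<1$ prescribes the table size $n\sigma(t)$. Write
$$v=\sigma'(t),\qquad \alpha=\sqrt{\tfrac{1+v}2},\qquad\beta=\sqrt{\tfrac{1-v}2},\qquad\gamma=\sqrt v.$$
Let $\Upsilon(k)=n^{-1/3}\Upsilon_0(k/n^{2/3})$, where $\Upsilon_0$ is real, smooth and compactly supported, with $\int\Upsilon_0^2=1$.

**Algorithm 1: Collision detection with a growing table**

1. Prepare the normalized state proportional to $\sum_k\Upsilon(k-n\sigma(0))(\alpha|1\rangle+\beta|2\rangle)|\mathrm{cl}_k\rangle$ by appending and evaluating entries. Halt if a value repeats.
2. For $t=0,1/n,2/n,\ldots$ below $t_*$, perform (a)–(c) with one shared query, and then (d).
   - (a) Apply $\mathsf A$ to channel 1, merge it with channel 3, and query the last entry. Send clean tables to channel 1 and hits to channel 4.
   - (b) Negate the incoming channel 4, merge it with channel 2, and uncompute the last value. On the range of $\mathsf A$, undo $\mathsf A$ and go to channel 2. Negate the orthogonal component and send it to channel 3.
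   - (c) In channel 5, insert a uniform unused index before the last entry and evaluate it. Halt unless its value is new. The position of the matched entry is uniform on $\{1,\ldots,k\}$; make it uniform on $\{1,\ldots,k+1\}$.
   - (d) Reflect the labels $(1,2)$ about $(\alpha,\beta)$ and the labels $(4,5)$ about $(\beta,\gamma)$.
3. Evaluate the last index in channel 3, measure the table, and output any collision in it.

Each merge joins orthogonal subspaces that do not depend on $F$. The query is shared by swapping the relevant entry into the query register, controlled on the channel.

The last operation in (c) needs no query. A hit is specified by the position of the matched entry, the colliding pair and the remaining list. We apply a unitary to the position alone.

### 4.2 Success Probability

**Proposition 2.** Let $g(v)=\tfrac12\big(1-v+\sqrt{1-v^2}\big)$ and $\theta(t)=\int_0^t\sqrt{\sigma}\,g(\sigma')$. Algorithm 1 makes $(\sigma(0)+t_*+o(1))n$ queries and succeeds with probability at least $\sin^2(\kappa\theta(t_*))-o(1)$.

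*Proof.* Let $\psi_1(k),\ldots,\psi_5(k)$ be the coefficients of $\mathrm{cl}_k,\mathrm{cl}_k,\mathrm{pre}_k,\mathrm{hit}_k,\mathrm{hit}_k$ in the five channels. On the branch that does not halt, and up to $o(1/n)$ in norm, steps (a)–(c) give
$$\begin{aligned}
\psi_1^{\rm new}(k+1)&=\bar\varepsilon_k\psi_1(k)-\varepsilon_k\psi_3(k), &\psi_4^{\rm new}(k)&=\varepsilon_k\psi_1(k)+\bar\varepsilon_k\psi_3(k),\\
\psi_2^{\rm new}(k)&=\bar\varepsilon_k\psi_2(k+1)-\varepsilon_k\psi_4(k), &\psi_3^{\rm new}(k)&=\varepsilon_k\psi_2(k+1)+\bar\varepsilon_k\psi_4(k),\\
\psi_5^{\rm new}(k+1)&=(1-O(n^{-2}))\psi_5(k).
\end{aligned}$$

Let $\mathsf R$ be the matrix of step (d), and let $\mathsf P$ exchange coordinates 3 and 4. Put
$$\mathsf D=\operatorname{diag}(1,-1,0,0,1),\qquad \mathsf J\psi=(-\psi_3,-\psi_4,\psi_2,\psi_1,0).$$
The orthogonal matrix $\mathsf W=\mathsf{RP}$ has a two-dimensional fixed space, with orthonormal basis
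$$e_0=(\alpha,\beta,0,0,0),\qquad e_1=(0,0,\beta,\beta,\gamma).$$
Both vectors are also fixed by $\mathsf R$. On their span, the compression of $\mathsf D$ is $vI$, because $\alpha^2-\beta^2=\gamma^2=v$. The compression of $\mathsf J$ is antisymmetric, with $\langle e_1,\mathsf Je_0\rangle=\beta(\alpha+\beta)=g(v)$. Also $\langle e_i,\dot e_j\rangle=0$ for all $i,j$.

Put $e=\cos(\kappa\theta)e_0+\sin(\kappa\theta)e_1$. By these identities, the right sides of
$$(\mathsf W-I)\eta=\mathsf{RD}e-ve,\qquad(\mathsf W-I)\xi=\dot e-\kappa\sqrt\sigma\,\mathsf{RJ}e$$
are orthogonal to the fixed space. Both equations therefore have solutions that are smooth in $t$. Consider
$$\psi_t(k)=\Upsilon(k-n\sigma(t))\,(e+\xi/n)+\Upsilon'(k-n\sigma(t))\,\eta .$$

The $\ell^2$ norms of $\Upsilon'$ and $\Upsilon''$ are $O(n^{-2/3})$ and $O(n^{-4/3})$. On the support of $\psi_t$ we have $\varepsilon_k=\kappa\sqrt\sigma/n+o(1/n)$. By Taylor expansion, one iteration changes $\psi_t$ by
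$$\Upsilon'\big[(\mathsf W-I)\eta-\mathsf{RD}e\big]+\frac{\Upsilon}{n}\big[(\mathsf W-I)\xi+\kappa\sqrt\sigma\,\mathsf{RJ}e\big]+o(1/n).$$
This equals $-v\Upsilon'e+\Upsilon\dot e/n+o(1/n)$, which is $\psi_{t+1/n}-\psi_t+o(1/n)$.

Step 1 halts with probability $O(n^2p)=o(1)$ and prepares $\psi_0$ up to $o(1)$. Each iteration is a contraction on the branch that does not halt, so the errors add up to $o(1)$. At the end, channels 3–5 have weight $\sin^2(\kappa\theta(t_*))+o(1)$. Step 3 obtains a collision from them with probability $1-o(1)$. ∎

### 4.3 The Schedule

For $0\le t\le8/5$, define $z\in[0,1]$ and $\sigma$ by
$$t=\tfrac85-2z+\tfrac25z^5,\qquad\sigma(t)=(1-z^2)^2. \tag{1}$$
For $8/5\le t\le13/5$, let $\sigma(t)=1$. In the first interval,
$$v=\frac{2z}{1+z^2},\qquad g(v)=\frac{1-z}{1+z^2}.$$
Hence
$$\theta(8/5)=2\int_0^1(1-z^2)^2(1-z)\,dz=\tfrac{11}{15},\qquad\theta(13/5)=\tfrac{26}{15}.$$

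This schedule starts at zero and is a $C^1$ limit of schedules allowed in Proposition 2. Taking $n=(5/13-o(1))T$ gives the angle
$$\tfrac{26}{15}\big(\tfrac5{13}\big)^{3/2}\sqrt{pT^3}=\sqrt{20pT^3/117},$$
up to $o(1)$. If this exceeds $\pi/2$, we use fewer queries. This proves the algorithmic claims of Theorem 1.

## 5 Optimality

Let $F$ be uniformly random, and assume $\sqrt{20\tau^3/117}<\pi/2$, since otherwise there is nothing to prove. We construct an observable whose expectation can barely increase during the computation.

Fix a small $\delta>0$ and a large integer $q$. Put
$$n=\big\lceil T/(\tfrac{13}5-4\delta)\big\rceil,\qquad\kappa=\lim\sqrt{n^3/M},\qquad\Theta=\tfrac{26}{15}\kappa<\tfrac\pi2.$$
The state after $i$ queries is assigned the time $t=13/5-(T-i)/n\ge4\delta$.

Constants $c$ depend only on $\delta$ and $\tau$. The symbols $O$ and $o$ refer to $n\to\infty$ with $\delta,\tau,q$ fixed, and are uniform in everything else.

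### 5.1 Databases

Give $L^2(Y)$ the uniform probability measure. Let $\mathbf 1$ be the constant function, $E=|\mathbf 1\rangle\langle\mathbf 1|$, and $\chi_u(y)=(-1)^{u\cdot y}$.

Purify $F$ with one copy of $L^2(Y)$ for each input, initially in the state $\mathbf 1$. In the Fourier basis of the output register, a query is a direct sum over sectors $(x,u)$. In one sector it acts as $P$, multiplication of register $x$ by $\chi_u$. We write $\Delta(\cdot)=P(\cdot)P-(\cdot)$.

Following [7], embed each register in $\mathbb C|\bot\rangle\oplus L^2(Y)$ by
$$\iota=I-E+|\bot\rangle\langle\mathbf 1|.$$
Basis states are now *databases* $D$, whose *entries* are the registers different from $\bot$. The query becomes $R=\iota P\iota^\dagger+E$. The initial database is empty and each query adds at most one entry, so we work with $|D|\le3n$.

Allow one extra query to obtain the common value of the output pair. By [7, Lemma 5], the square root of the success probability exceeds the square root of the probability that $D$ contains a collision by at most $\sqrt{2/M}$. It suffices to bound the latter probability.

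Let $\Pi_0$, $\Pi_1$ and $\Pi_{\le3}$ project on databases with zero, one and at most three colliding pairs. Fix the registers other than $x$, and let $K$ be their set of values. The operator $R-P$ is supported on the span of $\bot,\mathbf 1,\chi_u$. Unit vectors in this span have norm $O(1/n)$ on $K$. Therefore
$$\|[R,\Pi_0]\|,\ \|[R,\Pi_1]\|=O(1/n). \tag{2}$$

For a real function $\varphi$ on $Y$, put
$$Q[\varphi]=|\mathbf 1\rangle\langle\varphi|+|\varphi\rangle\langle\mathbf 1|-(\mathbb E\varphi)E.$$
If $\omega$ is a diagonal observable on register $x$, expanding $\iota$ gives
$$\iota^\dagger\omega\iota=\omega|_Y-Q[\,\omega|_Y-\omega(\bot)\,]. \tag{3}$$

### 5.2 The Cost of a Database

An algorithm can bias its table towards a subspace of $Y$, which makes later queries more effective. We therefore replace $|D|$ by a cost that also charges for bias.

Let $\tilde k=|D|+\delta n$ and $\rho=\tilde k/n$. Let $\nu$ give mass $1/\tilde k$ to each entry, and spread the remaining mass uniformly over a separate copy of $Y$.

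A subspace $V\le Y$ divides $Y$ into $|V|$ *cells*, on which all $\chi_w$ with $w\in V$ are constant. Let $E_V$ and $E_V^\nu$ average over cells in $L^2(Y)$ and $L^2(\nu)$. Put
$$f_V=|V|\,\nu(\text{cell}),\qquad L_V=\sqrt{\tfrac12(1+\mathbb Ef_V^2)},\qquad\varphi_V=\frac{1+f_V}{2L_V}.$$
By Parseval's identity,
$$(\tilde kL_V)^2=\tilde k^2+\tfrac12\sum_{w\in V\setminus\{0\}}\Big(\sum_j\chi_w(D(j))\Big)^2.$$
For bounded $\dim V$, adding an entry with value $y$ thus raises $\tilde kL_V$ by $\varphi_V(y)+O(1/n)$.

**Lemma 3.** $\|\Delta Q[\varphi_V]\|\le1$.

*Proof.* Let $u\neq0$, and let $P_\pm$ project on $Y_\pm=\{\chi_u=\pm1\}$. The norm equals $2\|P_+QP_-\|$. Using the Hilbert–Schmidt norm, its square is at most
$$\mathbb E_{y\in Y_+,\,y'\in Y_-}\big(\varphi_V(y)+\varphi_V(y')-\mathbb E\varphi_V\big)^2\le(\mathbb E\varphi_V)^2+2\operatorname{Var}\varphi_V=1.\qquad∎$$

Let $\mathcal U_\ell$ consist of the subspaces of dimension at most $\ell(q^2+1)$, and put $L^*_\ell=\max_{U\in\mathcal U_\ell}L_U$. The cost is the smoothed maximum
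$$S(D)=\frac1q\sum_{\ell=1}^q n^{3/4}\ln\sum_{U\in\mathcal U_\ell}\exp(n^{-3/4}\tilde kL_U),\qquad s=S/n.$$

For $i=(\ell,U)$, let $w_i$ be $1/q$ times the share of $U$ in the $\ell$-th inner sum. These weights sum to one. Changing one register multiplies each weight by $1+O(n^{-3/4})$.

Adding the value $y$ raises $S$ by $\bar\varphi(y)+o(1)$, where $\bar\varphi=\sum_iw_i\varphi_U$. By Lemma 3, $\bar Q=Q[\bar\varphi]$ satisfies $\|\Delta\bar Q\|\le1$.

Define $e_i=\min(12,L^*_{\ell+1})-\min(12,L_U)\ge0$. Since $\ln|\mathcal U_\ell|=O(\log n)$, the weighted mean of $L_U$ at level $\ell$ is $L_\ell^*-o(1)$. Telescoping in $\ell$ gives the last of the following bounds:
$$s(\varnothing)=\delta+o(1),\qquad\rho\sum_iw_iL_U\le s,\qquad\sum_iw_ie_i\le\frac{11}q+o(1). \tag{4}$$

### 5.3 Two Inequalities

Let $\mathcal D$ be the database space of a set of registers. Let $\mathcal D^\bullet$ be spanned by the *pointed databases* $|D,j\rangle$, where $j$ is an entry of $D$. On this space $P$ multiplies by $\chi_u(D(j))$. We identify the pointer $j$ with its normalized indicator in $L^2(\nu)$.

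For a subspace $V$, put
$$h=\frac{2}{3(1+f_V)},\qquad C_0=(1-h)E+hE_V,\qquad Z_0=\frac{|1-h\rangle\langle1-h|}{L_V}+\frac59E_V^\nu .$$
Here $C_0$ maps $L^2(Y)$ to $L^2(\nu)$, and $Z_0$ acts on $L^2(\nu)$.

When the pointer is $j$, let $H$ apply $I-hE_V$ to register $j$. Let $H$ vanish on the separate copy of $Y$. It is a self-adjoint contraction and preserves the cell of every entry. Define
$$C=HC_0:\mathcal D\otimes L^2(Y)\to\mathcal D^\bullet,\qquad Z=HZ_0H .$$

We choose $V$ using a random *probe* $J\subseteq X$. Draw $\pi'$ uniformly from $[0,q/n]$, and include each input in $J$ independently with probability $\pi'$. If $J$ contains more than $q^2$ entries, replace it by $\varnothing$. Let $V_J$ be the span of the Fourier labels of the entries in $J$.

Form $C$ and $Z$ on the registers outside $J$, with $V=U+V_J$, controlled on these labels. Let $C_U$ and $Z_U$ be the averages over $J$.

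**Lemma 4.** For every $i=(\ell,U)$, every $u\ne0$ and both signs,
$$\Delta C_U\big(I\pm\Delta Q[\varphi_U]\big)(\Delta C_U)^\dagger\mp\Delta Z_U\preceq L_U+c\big(q^{-1/4}+q^{1/4}\sqrt{e_i}\big)+o(1).$$

The second inequality certifies the schedule (1). Subscripts $s,t$ denote partial derivatives.

**Lemma 5.** On each of the regions $\{0\le s<t\le8/5\}$ and $\{0\le s<t,\ 8/5\le t\le13/5\}$ there are $C^1$ functions $a,b$ with $0\le a\le26/15$ and $0<b\le26/15$ such that
$$a_t>|a_s|,\qquad b_t\ge|b_s|,\qquad s\,a_t\le b_t(a_t^2-a_s^2).$$
Neither function decreases on passing from the first region to the second. Both equal $26/15$ at $t=13/5$.

These lemmas are proved in Appendices A and B. Put
$$A=-\tan\kappa a,\quad B=\cot\kappa b,\quad G=B-A,\quad\lambda=\frac{a_s}{a_t},\quad\Gamma=\frac{\kappa^2G^2}{-A_t(1-\lambda^2)}.$$
Since $G=\cos(\kappa b-\kappa a)/(\cos\kappa a\,\sin\kappa b)$, Lemma 5 gives
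$$A_t<0,\qquad|\lambda|<1,\qquad B_t+|B_s|\le0,\qquad\Gamma s\le-B_t. \tag{5}$$
We keep these functions for $s\le t-\delta$ and cut them off smoothly to zero for $s\ge t-\delta/2$.

### 5.4 The Progress Observable

The observable is $\Omega=\Omega_0+\Omega_1+\Omega_2$. Its main part is
$$\Omega_0=A(s,t)\,\Pi_0+B(s,t)(I-\Pi_0).$$
The other two parts have negligible norm, but their changes under a query cancel unwanted terms.

For a pair of entries $x,j$ outside $J$, let $\Pi^=_{xj}$ project on equal values. Consider
$$\Pi^=_{xj}\big((I-hE_V)\otimes(I-hE_V)-I\big),\qquad V=U+V_J,$$
with $h$ computed from the entries outside $J\cup\{x,j\}$. Take this operator to be zero if either register is empty or lies in $J$. Its norm is $O(M^{-1/2})$. Let $\Lambda_U$ be its sum over unordered pairs, averaged over $J$, and put
$$\Omega_1=\sum_i\sqrt{w_i}\,G\,\Pi_1\Lambda_U\Pi_0\sqrt{w_i}+\text{adjoint}.$$

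For pointed databases on $X\setminus\{x\}$, let $W_x|D,j\rangle=|D\cup\{x\mapsto D(j)\}\rangle$. Let $\mathbf Z$ be the Hermitian part of $-\sum_i\sqrt{w_i}\,\lambda\Gamma\rho Z_U\sqrt{w_i}$ on that space. Put
$$\Omega_2=\frac1n\sum_x\Pi_1W_x\mathbf ZW_x^\dagger\Pi_1 .$$

**Lemma 6.** Both $\Omega_1$ and $\Omega_2$ have norm $o(1)$. Within either time region, they change by $o(1/n)$ in one time step. In sector $(x,u)$, up to $o(1/n)$, only the pairs containing $x$ contribute to $[R,\Omega_1]$, and only the term indexed by $x$ contributes to $[R,\Omega_2]$.

*Proof.* Fix the set of occupied registers. There are $O(n^2)$ pairs, and a database selected by $\Pi_{\le3}$ lies in the range of at most three projectors $\Pi^=_{xj}$. Cauchy–Schwarz gives
$$\|\Pi_{\le3}\Lambda_U\|=O(n/\sqrt M)=O(n^{-1/2}).$$
The map $\xi\mapsto(\sqrt{w_i}\xi)_i$ is an isometry, so $\|\Omega_1\|=O(n^{-1/2})$. Its change in one time step is $O(n^{-3/2})$.

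Apply the product rule to the commutator with $R$. The isometry intertwines $R$ up to $O(n^{-3/4})$. The factors $G,\Pi_0,\Pi_1$ commute with $R$ up to $O(1/n)$, and $[R,\Pi_1]=[R,\Pi_1]\Pi_{\le3}$. These terms contribute $O(n^{-5/4})$.

A pair not containing $x$ depends on register $x$ in two ways. One is through $h$, which changes by $O(1/n)$. The other is through the event $x\in J$, which has probability $O(1/n)$. The same Cauchy–Schwarz estimate bounds the total contribution of these pairs by $O(n^{-3/2})$.

For $\Omega_2$, the operator $\sum_xW_xW_x^\dagger$ counts ordered colliding pairs. It is at most 6 on the range of $\Pi_{\le3}$. This gives $\|\Omega_2\|=O(1/n)$, and uniform continuity in $t$ gives the bound for one time step.

For $x'\ne x$, the operator $\mathbf Z$ in term $x'$ is within $o(1)$ of one that ignores register $x$ and the pointer $x$. Indeed, the matrix entries of $Z_0$ are $O(1/n)$ and change by $O(1/n^2)$ when one register changes. The deleted row and column have norm $O(n^{-1/2})$, and $H$, the weights and the coefficients change by $o(1)$. After this replacement, the sum over $x'\ne x$ commutes with $R$ except through its factors $\Pi_1$. These are covered by (2). ∎

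### 5.5 The Effect of One Query

Operations between queries do not change $\langle\Omega\rangle$.

**The cutoff can be ignored.** Let $\vartheta$ be smooth and nondecreasing, equal to 0 below $-3\delta$ and to 1 above $-2\delta$. By (3), a query changes the observable $\vartheta(s-t)$ by
$$-\tfrac1n\vartheta'\,(I+\Delta\bar Q)+o(1/n)\preceq o(1/n).$$
Its initial expectation is $o(1)$. Hence $s\le t-2\delta$ with probability $1-o(1)$ at every step. The operators computed below, after multiplication by $n$, are bounded. We may therefore discard the exceptional part of the state and use (5).

**The change in one sector.** Fix $(x,u)$, undo $\iota$ on register $x$, and let $D$ describe the other registers. Split the state into three orthogonal parts:

- $\xi$, where $D$ is collision-free and register $x$ has a value outside $K$;
- $\eta$, where $D$ is collision-free and register $x$ equals some $D(j)$, viewed as a vector in $\mathcal D^\bullet$;
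- $\zeta$, where $D$ contains a collision.

For $\Omega_0$, the function inside $Q$ in (3) is $A_s\bar\varphi/n+G\,1_K$ when $D$ is collision-free, and $B_s\bar\varphi/n$ otherwise. The error is $o(1/n)$ in $L^2(Y)$. The term $1_K$ couples $\xi$ to $\eta$ through $-G\sum_j\Pi^=_{xj}(E\otimes I)$.

In $\Omega_1$, the pairs containing $x$ have total norm $O(1/n)$. Up to $o(1/n)$, we may evaluate their coefficients at $D$ and move $\iota$ past $\Pi_0$ and $\Pi_1$. Write $H=I-hE_V$ for a single register. The pair $\{x,j\}$ then contributes $G\,\Pi^=_{xj}$ times
$$(H\otimes H-I)\big((I-E)\otimes I\big)=I\otimes(H-I)+E\otimes I-C_0\otimes H .$$

The first term commutes with $P$. The second cancels the coupling from $\Omega_0$, except for partners $j\in J$, whose total norm is $O(M^{-1/2})$. The third gives $C_U$, with normalization $\sqrt{\tilde k/M}=(\kappa+o(1))\sqrt\rho/n$.

Put $\xi_i=\sqrt{w_i}\,\xi$ and $\eta_i=\sqrt{w_i}\,\eta$. By Lemma 6, $n$ times the change in $\langle\Omega\rangle$ is, up to $o(1)$,
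$$\begin{aligned}
&\langle\zeta,(B_t-B_s\Delta\bar Q)\zeta\rangle+\langle\eta,(B_t+\Delta\mathbf Z)\eta\rangle\\
&\quad+\sum_i\Big[\langle\xi_i,A_t(I-\lambda\Delta Q[\varphi_U])\xi_i\rangle-2\operatorname{Re}\big\langle(\Delta C_U)^\dagger\eta_i,\ \kappa G\sqrt\rho\,\xi_i\big\rangle\Big].
\end{aligned}\tag{6}$$

Here and below we use the following fact. A bounded diagonal function that changes by $o(1)$ with any one register commutes with $C_U$ and $Z_U$ up to $o(1)$. This holds because $H$ and the probe involve at most $q^2+1$ entries for each pointer, while $C_0$ and $Z_0$ are diagonal in the remaining database.

**Bounding the change.** If $u=0$, (6) is nonpositive. Otherwise, its $\zeta$ term is nonpositive by (5) and Lemma 3. For Hermitian $\Xi$ with $\|\Xi\|\le1$,
$$(I-\lambda\Xi)^{-1}\preceq\frac{I+\lambda\Xi}{1-\lambda^2}.$$
Completing the square in $\xi_i$ therefore bounds the $i$-th bracket by
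$$\big\langle(\Delta C_U)^\dagger\eta_i,\ \Gamma\rho\,(I+\lambda\Delta Q[\varphi_U])(\Delta C_U)^\dagger\eta_i\big\rangle .$$

Add the corresponding term $-\lambda\Gamma\rho\,\Delta Z_U$ of $\Delta\mathbf Z$. The result is the sum of the two forms in Lemma 4, evaluated on the vectors $\sqrt{(1\pm\lambda)\Gamma\rho/2}\;\eta_i$, up to $o(1)\|\eta_i\|^2$. By Lemma 4, (4) and Cauchy–Schwarz, expression (6) is at most
$$\langle\eta,(B_t+\Gamma s)\eta\rangle+cq^{-1/4}+o(1)\le cq^{-1/4}+o(1).$$
All errors scale with the squared norm of the sector, so this bound also holds for the whole state.

**Summing over queries.** Initially $\langle\Omega\rangle\le o(1)$, because $A\le0$. At $t=8/5$, the observable $\Omega_0$ does not increase and the other parts have norm $o(1)$. If the final database contains a collision with probability $p_*$, then
$$p_*\cot\Theta-(1-p_*)\tan\Theta\le cq^{-1/4}+o(1).$$
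Let $n\to\infty$, then $q\to\infty$, then $\delta\to0$. We obtain $\limsup p_*\le\mathsf p(\tau)$, which proves Theorem 1(a).

**The $r$-to-one case.** Let $N=rM$ and fix an $r$-to-one map $F_0:X\to Y$. Composing $F_0$ with a random permutation of $X$ gives an $r$-to-one function. Composing it with a random function $X\to X$ gives a uniformly random function. By [6], $O(T)$ queries distinguish a random permutation from a random function with advantage $O(T^3/N)=O(1/r)$. Part (a) now gives the optimality claim in part (b). ∎

## 6 Discussion

The gain comes from the shape of $g$. Alternating table insertions with Grover iterations, at growth rate $v$, rotates the state at rate $(1-v)\sqrt{kp}$ per query. The walk achieves $g(v)\sqrt{kp}$, and $g(v)>1-v$ for $0<v<1$. The lower bound shows that phase queries and deliberately biased tables give no further asymptotic gain.

The improvement is a constant factor. Every fixed success probability is reached with $(13/15)^{1/3}\approx0.953$ times the queries of optimally tuned BHT. Unlike BHT, the walk keeps its table in superposition. We claim no saving in gates or memory, and we have not implemented it.

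The bounds are asymptotic. For fixed $r$, including $r=2$, the algorithm improves on BHT, but we have not proved that its constant is optimal.

## 7 Conclusion

Building the table and amplifying collisions at the same time is strictly better than doing one after the other. For random functions in the standard query model, the resulting success curve is optimal, with constant $20/117$. The sharp constant for fixed $r$ remains open.

## Appendix A: Proof of Lemma 4

Fix $J$ and its Fourier labels, so that $V=U+V_J$ is fixed. Also fix the other occupied registers and the cell of each. All operators preserve this block, on which $f=f_V$, $h$, $L=L_V$ and $\varphi_U$ are constant. Omitting the entries in $J$ changes $\varphi_U$, $L_U$ and $e_i$ by $o(1)$.

Put $m=1/L$ and $Q=Q[\varphi_V]$. We first bound
$$\mathcal S_\pm=\Delta C(I\pm\Delta Q)(\Delta C)^\dagger\mp\Delta Z.$$

### A.1 Estimates in $L^2(\nu)$

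We use three facts. First, $\varphi_Vh=m/3$. Second, $fh^2\le1/9$. Third, Jensen's inequality and $\mathbb E_\nu f=2L^2-1$ give $\langle1,3h\rangle_\nu\ge m^2$. Also $\|3h\|_\nu^2=9\,\mathbb E[fh^2]\le1$.

For $\eta\in L^2(\nu)$, put $\bar\eta=E_V^\nu\eta$, $x=\langle1,\eta\rangle$ and $y=\langle3h,\eta\rangle$. Then $C_0^\dagger\eta=x-y/3+fh\bar\eta$, so
$$\|C_0^\dagger\eta\|^2=|x|^2-\tfrac19|y|^2+\langle\bar\eta,fh^2\bar\eta\rangle .$$
Thus $\|C_0\|^2\le10/9$. Since also $0\preceq Z_0\preceq14/9$, Lemma 3 gives
$$\mathcal S_\pm\preceq\tfrac{80}9+\tfrac{14}9<11. \tag{7}$$
The same bound holds with $\varphi_U$ in place of $\varphi_V$.

For $\mathcal T_\pm=C_0(I\pm Q)C_0^\dagger\mp Z_0$, expansion gives
$$\langle\eta,\mathcal T_\pm\eta\rangle=a_\pm|x|^2-b_\pm|y|^2+\langle\bar\eta,(fh^2\mp\tfrac59)\bar\eta\rangle,\qquad a_\pm=1\pm\tfrac{2m}3,\quad b_\pm=\tfrac{1\pm m}9 .$$
Apply $a|x|^2-b|y|^2\le|ax-by|^2/(a-b)$, valid for $a>b\ge0$. The first two terms are then at most $|\langle\omega_\pm,\eta\rangle|^2$, where
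$$\omega_\pm=\frac{a_\pm-3b_\pm h}{\sqrt{a_\pm-b_\pm}},\qquad\|\omega_\pm\|^2\le a_\pm-b_\pm+\frac{2a_\pm b_\pm(1-m^2)}{a_\pm-b_\pm}.$$
Since $b_+/a_+\le2/15$ and $b_-/a_-\le1/9$,
$$\|\omega_+\|^2-\tfrac49\le1+\big(\tfrac{40}{39}-\tfrac59\big)(1-m),\qquad\|\omega_-\|^2+\tfrac23\le1+\big(\tfrac59+\tfrac14\big)(1-m).$$
Both right sides are at most $2-m\le L$. With $\hat\omega=\omega_+/\|\omega_+\|$, we conclude that
$$\mathcal T_+\preceq L|\hat\omega\rangle\langle\hat\omega|,\qquad\mathcal T_-\preceq LE_V^\nu. \tag{8}$$
The function $\hat\omega$ is constant on cells, and $|\hat\omega|\le15/11$ because $3h\le2$.

### A.2 The Case $u\in V$

Here $P$ commutes with $H$, $hE_V$ and $E_V^\nu$. The compression of $\Delta Q$ to the span of $\chi_u,\mathbf 1$ is $\operatorname{diag}(m,-m)$. Its contribution cancels $\Delta Z$, leaving
$$\mathcal S_\pm=H\big(|1-h\rangle\langle1-h|+P|1-h\rangle\langle1-h|P\big)H\preceq2\|1-h\|_\nu^2 .$$
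The function $(1-h)^2$ is concave in $f\ge0$. Hence the right side is at most $2(1-m^2/3)^2$. Finally,
$$\max_{0\le m\le1} m(1-m^2/3)^2=\tfrac{16}{25}\sqrt{3/5}<\tfrac12,$$
so $\mathcal S_\pm\preceq L$.

### A.3 The Case $u\notin V$

The functions constant on cells are orthogonal in $L^2(Y)$ to their multiples by $\chi_u$. Therefore
$$\mathcal S_+=PH\mathcal T_+HP+H\mathcal T_-H,\qquad\mathcal S_-=P\mathcal S_+P.$$
By (8), $\mathcal S_+\preceq L(X_1^\dagger X_1+X_2^\dagger X_2)$, where $X_1=\langle\hat\omega|HP$ and $X_2=E_V^\nu H$ are contractions.

For a unit vector $\eta$, put $g=X_1\eta$ and $\Sigma=\|X_1\eta\|^2+\|X_2\eta\|^2$. Cauchy–Schwarz gives $\Sigma^2\le\Sigma+2\sqrt\Sigma\,\|X_2X_1^\dagger g\|$. Hence
$$\Sigma\le1+2\|X_2X_1^\dagger g\|. \tag{9}$$

Let $\chi_j$ and $E_j$ denote $\chi_u$ and $E_V$ acting on register $j$, and put $A_j=E_j\chi_j$. Then $A_j^\dagger A_j$ projects on Fourier labels in $u+V$. Define
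$$\mathcal N=\sum_jA_j^\dagger A_j,\qquad\mathcal B=\sum_{\mathcal C}\frac{\big(\sum_{j\in\mathcal C}\chi_j\big)^2}{\tilde k\,\tilde k_{\mathcal C}},\qquad\mathcal E=\mathcal B+\mathcal N/\tilde k,$$
where $\mathcal C$ ranges over cells and $\tilde k_{\mathcal C}=\tilde k\,\nu(\mathcal C)$. Since $E_j\chi_jE_j=0$,
$$\|X_2X_1^\dagger g\|^2=\sum_{\mathcal C}\frac{\hat\omega_{\mathcal C}^2}{\tilde k\,\tilde k_{\mathcal C}}\Big\|\sum_{j\in\mathcal C}(\chi_j-hA_j-hA_j^\dagger)g\Big\|^2 .$$

Cauchy–Schwarz bounds $\|\sum_{j\in\mathcal C}A_jg\|^2$ by $\tilde k_{\mathcal C}\sum_{j\in\mathcal C}\|A_jg\|^2$. Operators on different registers commute, so replacing $A_j$ by $A_j^\dagger$ adds at most $\tilde k_{\mathcal C}\|g\|^2$. Consequently,
$$\|X_2X_1^\dagger g\|^2\le c\langle g,\mathcal Eg\rangle+O(1/n).$$

For each $j$, the operator $\mathcal E$ is within $O(1/n)$ of a positive operator that ignores register $j$. Thus $\langle g,\mathcal Eg\rangle\le\langle\eta,\mathcal E\eta\rangle+o(1)$, and $P\mathcal EP=\mathcal E+o(1)$. Equation (9) and the arithmetic–geometric mean inequality give
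$$\mathcal S_\pm\preceq L\big(1+cq^{-1/4}+cq^{1/4}\mathcal E\big)+o(1). \tag{10}$$
By Section A.2, this also holds for $u\in V$ if we set $\mathcal B=\mathcal N=0$.

### A.4 Averaging over the Probe

Both $V$ and $V+\langle u\rangle$ belong to $\mathcal U_{\ell+1}$. If $L_U\ge11$, then (7) suffices. It also suffices if $L_U<11$ and $L_V\ge12$, since then $e_i\ge1$ throughout the block.

In the remaining case, $L_V-L_U\le e_i$. Orthogonality of conditional expectations gives
$$\|f_V-f_U\|^2=2(L_V^2-L_U^2)\le ce_i .$$
Hence $\|\varphi_V-\varphi_U\|\le c\sqrt{e_i}$. Replacing $Q$ by $Q[\varphi_U]$ costs at most $c\sqrt{e_i}$.

For $u\notin V$, let $\beta=E_V^\nu\chi_u$. Then
$$\mathcal B=\mathbb E[f\beta^2]\le\mathbb E[f|\beta|]\le\|f_{V+\langle u\rangle}-f_V\|.$$
This is at most $c\sqrt{e_i}$ when $e_i<1$. When $e_i\ge1$, use $\mathcal B\le1$. In every case, (7) or (10) bounds the form with $\varphi_U$ by
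$$L_U+c\big(q^{-1/4}+q^{1/4}\sqrt{e_i}+q^{1/4}\mathcal N/\tilde k\big)+o(1). \tag{11}$$

It remains to average $\mathcal N$, which is diagonal in the Fourier basis. Fix the Fourier labels, and first ignore the rule that replaces a large $J$ by $\varnothing$. The event $u\in U+V_J$ is increasing in $J$. When it fails, each entry counted by $\mathcal N$ is pivotal for it.

Russo's formula [17] states that the derivative of this event's probability with respect to $\pi'$ is the expected number of pivotal entries. Averaging over $\pi'\in[0,q/n]$ gives $\mathbb E_J\mathcal N\le n/q$.

By Markov's inequality, the replacement rule applies with probability at most $3/q$. It therefore adds at most $9n/q$. Hence $\mathbb E_J\mathcal N/\tilde k\preceq10/(\delta q)$.

Finally, $I\pm\Delta Q[\varphi_U]$ is positive semidefinite and independent of $J$. The form in Lemma 4 is therefore convex in $C$ and linear in $Z$. Averaging (11) proves the lemma. ∎

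## Appendix B: Proof of Lemma 5

### B.1 The First Region

Use $z,\sigma,\theta$ from Section 4.3. Define
$$W(R)=(2-R)^4-\tfrac25(2-R)^5\quad(1\le R\le2),\qquad W'(R)=-2R(2-R)^3 .$$
Then $t-\sigma=W(1+z)$. Let $\beta(d)=W^{-1}(d)$ for $0\le d\le3/5$, and $\beta(d)=(13/5-d)/2$ for $3/5\le d\le8/5$. The function $\beta$ is positive, decreasing and convex.

With $\mu=z(1-z)$, set
$$a=\theta(t)-\mu(s-\sigma(t)),\qquad b=\int_0^{t-s}\beta .$$
Differentiation gives $b(\sigma(t),t)=\theta(t)$, $b_t=-b_s=\beta(t-s)$, and
$$a_s=-\mu,\qquad a_t=1-z-\dot\mu(s-\sigma),\qquad\dot\mu=\frac{2z-1}{2(1-z^4)} .$$

We first check that $a_t>\mu$. We have $a_t-\mu=(1-z)^2-\dot\mu(s-\sigma)$.

- If $z\le1/2$, then $\dot\mu(s-\sigma)\le|\dot\mu|\sigma\le(1-2z)/2<(1-z)^2$.
- If $z>1/2$, then $s-\sigma\le(1-z)^4$ and $\dot\mu\le1/(2(1-z))$, which again suffices.

Fix $t$. It remains to prove that
$$R(s):=\frac{s\,a_t}{a_t^2-\mu^2}\le\beta(t-s).$$
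Put $x=\mu/a_t$. Wherever $1\le R\le2$,
$$\Xi(s):=-W'(R)R'(s)=\frac2s\Big[R^2(2-R)^3+\dot\mu\,\big(R(2-R)\big)^3(1+x^2)\Big].$$
At $s=\sigma$ we have $x=z$, $R=1+z$ and $\Xi=1$. So $R(s)$ and $\beta(t-s)$ are tangent there.

**Case $z\le1/2$.** Here $\dot\mu\le0$, so $2R=s/(a_t-\mu)+s/(a_t+\mu)$ is concave in $s$. Since $\beta(t-s)$ is convex, tangency proves the inequality.

**Case $z>1/2$.** Here $x$, $R/s$ and
$$\frac R{1+x}=\frac{sx}{\mu(1-x)(1+x)^2}$$
all increase with $s$. Hence $R\ge1+x\ge1+z$ for $s\ge\sigma$, with the reverse inequalities for $s\le\sigma$.

The functions $R^2(2-R)^3$ and $R(2-R)$ decrease on $[1,2]$, and $(1-x^2)^3(1+x^2)$ decreases on $[0,1]$. Thus $\Xi\le1$ to the right of $\sigma$ and $\Xi\ge1$ to its left, as long as $1\le R\le2$. Since the derivative of $s+W(R(s))$ is $1-\Xi$,
$$s+W(R(s))\ge t$$
on that interval. In particular, $R$ cannot reach 2 while $s<t$. This proves the inequality wherever $R\ge1$.

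If $R<1$ and $t-s\le3/5$, the inequality follows from $\beta\ge1$. If $t-s>3/5$, put $s_0=t-3/5\le1$. We have already shown that $R(s_0)\le1$, so
$$R(s)\le s/s_0\le1-(s_0-s)/2=\beta(t-s).$$

### B.2 The Second Region

Put $d=13/5-t$, and set
$$a=\tfrac{26}{15}-d,\qquad b=\tfrac{26}{15}-\begin{cases}sd,&s\ge d,\\(s+d)^2/4,&s\le d.\end{cases}$$
These functions are $C^1$, with $a_t=1$, $a_s=0$ and $b_t\ge\max(s,|b_s|)$. Both equal $26/15$ at $d=0$.

At $t=8/5$, the two definitions of $a$ agree, and the two definitions of $b$ agree for $s\le1$. For $s\ge1$, the first value of $b$ is at most $11/15-(s-1)$, because $\beta\ge1$ on $[0,3/5]$. This is exactly the second value.

Finally, $a\ge0$ and $b>0$ on $s=0$. Both functions are nondecreasing in the directions $(1,1)$ and $(0,1)$ of the $(s,t)$ plane. The stated bounds on their ranges follow. ∎
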